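\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bc}{\bar{\mathfrak{c}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\At}{At}

\begin{document}

\title{Boolean types via finite independent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

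\begin{abstract}
Kaplan, Segel and Shelah proved that in an NIP theory, counting the types with
values in a Boolean algebra reduces to counting ordinary types, and that when
the algebra is complete every such type has a smooth extension. We derive both
theorems, with their cardinal bounds, from one short construction involving
finite independent sequences of truth values. The proof needs neither Shelah's
theorem on large independent subsets of Boolean algebras nor extensions with
maximal image.
\end{abstract}

\maketitle

\section{Introduction}

Replacing the two truth values of a complete type by the elements of a Boolean
algebra $\Bb$ gives a \emph{$\Bb$-type}: a homomorphism into $\Bb$ from the
algebra $L_x(A)$ of $A$-definable sets in the variables $x$. Kaplan, Segel and
Shelah \cite{KSS} proved two main theorems about these objects in a dependent
(NIP) theory $T$. Suppose that $\Bb$ satisfies the $\kappa$-chain condition, and
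put $\mu=2^{<\kappa}+|T|+|x|$. The counting theorem
\cite[Corollary 2.17]{KSS} bounds the number of conjugacy classes of $\Bb$-types
by the number of conjugacy classes of ordinary types in $\mu$ variables, plus
$2^\mu$. The extension theorem \cite[Corollary 2.35]{KSS} says that for complete
$\Bb$, each $\Bb$-type over a model $M$ extends to one over a model of size at
most $|M|+\mu$ which is \emph{smooth}, meaning that all its further extensions
are uniquely determined. We give a short common proof of the two (Theorems
\ref{thm:counting} and \ref{thm:smooth}).

The idea can be seen in an example. Let $\Bb$ be the Lebesgue measure algebra of
$(0,1)$, and let $p$ be the $\Bb$-type over $(\mathbb{Q},<)$ which sends a
formula to the class of its set of solutions in $(0,1)$. Every set $\fg$ of
positive measure is cut into two parts of positive measure by some value
$p(x<a)$. No second value of the formula $x<y$ cuts both parts again, even after
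extending $p$, since these values are nested. Thus countably many values
provide, on every nonzero $\fg$, an independent sequence (here of length one)
which can never be prolonged.

We show that in an NIP theory this situation can always be reached by extending
the type, with $2^{<\kappa}$ finite sequences for each formula (Proposition
\ref{prop:main}). The type so obtained is smooth away from the atoms of $\Bb$,
because two different extensions could be mixed to prolong one of the sequences.
The same sequences yield $\mu$ tuples which detect the formulas of nonzero
value. This gives the counting theorem, since the kernel of a Boolean type
determines it up to an isomorphism of its image.

In \cite{KSS}, the cardinal bounds in both theorems come from Shelah's theorem
\cite{Sh80} that any $(2^{<\kappa})^+$ elements of $\Bb$ include an independent
set of the same size. The counting argument there goes on to enumerate all small
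subalgebras of $\Bb$ and to choose ultrafilters on them coherently. The
smoothness argument goes through extensions with maximal image and an analysis
of the sum $\sum_a p(x=a)$. None of these steps occurs below. Our only inputs
are that Boolean algebras have completions and that homomorphisms into complete
ones extend. To turn the counting theorem into a numerical bound over saturated
models one also needs the number of \emph{ordinary} types. We take this from
\cite{Sh950}, exactly as \cite{KSS} does, and do not reprove it.

Several ideas are borrowed. From \cite{KSS} come the plan of coding a Boolean
type by a long tuple, and the plan of obtaining smoothness from a maximality
property, with the atoms treated separately. Closing off under small Boolean
operations is a familiar way to use a chain condition; compare
\cite{Sap,Sh80}. The observation that an element which cannot be added to an
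independent family leaves a cell unsplit is the usual proof of
$\mathfrak{r}\le\mathfrak{i}$ (see \cite{Bla}), and splitting is used to build
independent sets in a measure space by Adams and Nobel \cite{AN}. Mixing is
standard for Boolean-valued models. Here it plays the role that averaging plays
in the construction of smooth measures (\cite[Theorem 3.16]{Kei},
\cite[Proposition 7.9]{Sim}).

\subsection{Structure of the paper}

Section \ref{sec:boolean} contains the whole proof. After the definitions in
Subsection \ref{sub:def}, the sequences are constructed in Subsection
\ref{sub:max}. They are applied to counting in Subsection \ref{sub:count} and to
smoothness in Subsection \ref{sub:smooth}. Section \ref{sec:measures} gives a
direct passage from the extension theorem to Keisler's theorem on smooth
measures.

We work in a monster model $\Mon$ of a complete theory $T$, with
$|T|\ge\aleph_0$. All parameter sets and Boolean algebras of values are small
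relative to $\Mon$. The tuple $x$ is nonempty and may be infinite. As in
\cite{KSS}, $\kappa$ is an infinite regular cardinal, and throughout
\[
\mu=2^{<\kappa}+|T|+|x|.
\]
Statements in \cite{KSS} are numbered as in the arXiv version.

\section{Boolean types}\label{sec:boolean}

\subsection{Basic definitions}\label{sub:def}

Here we recall the definitions from \cite{KSS} and the elementary facts that we
use.

The operations of a Boolean algebra $\Bb$ are written $+$, $\cdot$ and $-$, with
$\fa-\fb=\fa\cdot(-\fb)$, and suprema and infima are written $\sum$ and $\prod$.
We put $\Bb^+=\Bb\setminus\{0\}$. The algebra is \emph{$\kappa$-c.c.} if every
set of pairwise disjoint elements of $\Bb^+$ has size less than $\kappa$.

\begin{defn}
A \emph{$\Bb$-type} over $A$ is a homomorphism $p:L_x(A)\to\Bb$, and
$S^x_\Bb(A)$ is the set of these. Ordinary complete types are identified with
the $\{0,1\}$-valued ones. A $\Bb$-type is \emph{smooth} if it has exactly one
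extension to each larger parameter set.

Two types $p,p'\in S^x_\Bb(A)$ are \emph{image conjugate} if $p'=\sigma\circ p$
for an isomorphism $\sigma$ between their images. They are \emph{conjugate} if
$p'$ is image conjugate to $\pi*p$ for some elementary permutation $\pi$ of $A$,
where $(\pi*p)(\varphi(x,b))=p(\varphi(x,\pi^{-1}(b)))$.
\end{defn}

\begin{fact}[{Sikorski; \cite[Theorem 5.9]{Kop}}]\label{fact:sikorski}
A homomorphism from a subalgebra of a Boolean algebra $\mathcal{A}$ into a
complete Boolean algebra extends to $\mathcal{A}$.
\end{fact}

\begin{rem}\label{rem:basic}
Let $\Bb$ be complete.
\begin{enumerate}
\item If $\Bb$ is $\kappa$-c.c., every $X\subseteq\Bb$ has a subset of size less
than $\kappa$ with the same product, and dually for sums. Otherwise we could
choose $\fe_i\in X$ for $i<\kappa$ so that the pairwise disjoint elements
$(\prod_{j<i}\fe_j)-\fe_i$ are all nonzero.
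\item If the elements $\fb_i$ are pairwise disjoint with sum $1$, and the $p_i$
are $\Bb$-types over the same set, then their \emph{mixture}
$\sum_i\fb_i\cdot p_i$, given by $\theta\mapsto\sum_i\fb_i\cdot p_i(\theta)$, is
a $\Bb$-type. Indeed, $\Bb$ is the direct product of its relative algebras below
the $\fb_i$, and the mixture is a homomorphism in each coordinate.
\end{enumerate}
\end{rem}

We also use that $\kappa\le 2^{<\kappa}=(2^{<\kappa})^{<\kappa}$. The equality
holds because, by regularity, fewer than $\kappa$ binary sequences of length
less than $\kappa$ can be coded by a single one.

\subsection{Maximal independent sequences}\label{sub:max}

This subsection proves Proposition \ref{prop:main}, from which both theorems
will follow.

\begin{defn}
The \emph{cells} of a finite sequence $\bc=\langle\fc_i\mid i<n\rangle$ in $\Bb$
are the $2^n$ products $\prod_{i<n}\pm\fc_i$; the empty sequence has the single
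cell $1$. The sequence is \emph{independent on} $\fd\in\Bb^+$ if
$\fd\cdot\fe>0$ for every cell $\fe$. An element $\fc$ \emph{splits} $\fb$ if
both $\fb\cdot\fc$ and $\fb-\fc$ are nonzero.

The \emph{$\varphi$-values} of $p\in S^x_\Bb(A)$, for a formula $\varphi(x,y)$,
are the elements $p(\varphi(x,b))$ with $b$ from $A$. A finite sequence $\bc$ of
$\varphi$-values of $p$ is \emph{$(p,\varphi)$-maximal on $\fd$} if it is
independent on $\fd$, and no $\varphi$-value of $p$ or of an extension of $p$
splits $\fd\cdot\fe$ for all cells $\fe$ of $\bc$.
\end{defn}

The last condition says that no such value can be appended to $\bc$ while
keeping it independent on $\fd$. A $(p,\varphi)$-maximal sequence on $\fd$ is
also $(q,\varphi)$-maximal on $\fd$ for every extension $q$ of $p$.

\begin{lem}\label{lem:step}
Suppose that $\varphi(x,y)$ is NIP, $p$ is a $\Bb$-type and $\fd\in\Bb^+$. Then
some extension $q$ of $p$ by finitely many parameters has a
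$(q,\varphi)$-maximal sequence on $\fd$.
\end{lem}

\begin{proof}
If $\langle q(\varphi(x,b_i))\mid i<n\rangle$ is independent on $\fd$, then all
$2^n$ conjunctions $\bigwedge_{i<n}\pm\varphi(x,b_i)$ have nonzero value, so they
are consistent. By NIP, this bounds $n$ in terms of $\varphi$ alone. Among all
extensions $q$ of $p$ by finitely many parameters and all such sequences (the
empty one included), take one with $n$ largest. It is maximal, since prolonging
it would need only finitely many more parameters.
\end{proof}

Applying the lemma to every $\fd\in\Bb^+$ might take too many parameters. The
chain condition lets us treat just $2^{<\kappa}$ of them.

\begin{prop}\label{prop:main}
Suppose that $T$ is NIP, $\Bb$ is complete and $\kappa$-c.c., and
$p\in S^x_\Bb(A)$. There are an extension $q$ of $p$ by at most $\mu$ parameters
and, for each formula $\varphi(x,y)$, a set $W_\varphi$ of at most $2^{<\kappa}$
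pairs $(\fd,\bc)$, such that:
\begin{enumerate}
\item if $(\fd,\bc)\in W_\varphi$, then $\bc$ is $(q,\varphi)$-maximal on $\fd$;
\item for every $\fg\in\Bb^+$ there is $(\fd,\bc)\in W_\varphi$ such that
$\fg\le\fd$ and $\bc$ is independent on $\fg$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $p$ and with all $W_\varphi$ empty, and proceed in $\kappa$ rounds,
taking unions at all limit steps. At the beginning of round $i$, let
$E_{\varphi,i}$ be the subalgebra generated by the entries of the sequences $\bc$
recorded in $W_\varphi$ so far. During the round, go through all formulas
$\varphi$ and all nonzero products $\fd$ of fewer than $\kappa$ elements of
$E_{\varphi,i}$. For each of them, extend the current type by Lemma
\ref{lem:step} and record the resulting pair $(\fd,\bc)$ in $W_\varphi$.

Let $q$ be the final type. Then (1) holds, as maximality persists in extensions.
By induction, $|E_{\varphi,i}|\le2^{<\kappa}$, and round $i$ adds at most
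$(2^{<\kappa})^{<\kappa}=2^{<\kappa}$ pairs to $W_\varphi$. So
$|W_\varphi|\le2^{<\kappa}$. There are $|T|+|x|$ formulas, so at most $\mu$
parameters were added.

For (2), put $E=\bigcup_{i<\kappa}E_{\varphi,i}$ and
\[
\fd=\prod\{\fe\in E\mid \fg\le\fe\}\ \ge\ \fg .
\]
By Remark \ref{rem:basic}(1), fewer than $\kappa$ of the factors suffice, and by
regularity these lie in a single $E_{\varphi,i}$. Hence a pair $(\fd,\bc)$ was
recorded in $W_\varphi$ in round $i$. Every cell $\fe$ of $\bc$ belongs to $E$.
If $\fg\cdot\fe=0$, then $-\fe$ is one of the factors above, so $\fd\cdot\fe=0$.
This is impossible, since $\bc$ is independent on $\fd$.
\end{proof}

\subsection{Counting Boolean types}\label{sub:count}

Two homomorphisms from $L_x(A)$ with the same kernel differ by an isomorphism of
their images. So to count Boolean types it is enough to code their kernels.

\begin{lem}\label{lem:kernel}
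Suppose that $T$ is NIP, $\Bb$ is $\kappa$-c.c., and $p\in S^x_\Bb(A)$. There are
$x$-tuples $\langle a_i\mid i<\mu\rangle$ such that for all $\theta\in L_x(A)$,
\[
p(\theta)>0\iff\Mon\models\theta(a_i)\text{ for some }i<\mu .
\]
\end{lem}

\begin{proof}
As $\Bb$ is dense in its completion, the completion is also $\kappa$-c.c., so we
may assume that $\Bb$ is complete. Apply Proposition \ref{prop:main}. Let
$\langle\fb_i\mid i<\mu\rangle$ list, with repetitions allowed, the elements
$\fd\cdot\fe$ where $(\fd,\bc)$ lies in some $W_\varphi$ and $\fe$ is a cell of
$\bc$. They are all nonzero.

Every nonzero value $\fg=p(\varphi(x,b))$ lies above some $\fb_i$. To see this,
take $(\fd,\bc)\in W_\varphi$ for $\fg$ as in Proposition \ref{prop:main}(2). By
maximality, $\bc$ has a cell $\fe$ such that $\fg$ does not split $\fd\cdot\fe$.
But $\fg\cdot\fd\cdot\fe=\fg\cdot\fe>0$, so $\fd\cdot\fe\le\fg$.

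The set $\{\theta\in L_x(A)\mid\fb_i\le p(\theta)\}$ is a proper filter, so it is
realized by some $a_i$. If $p(\theta)>0$, then $\theta$ belongs to one of these
filters. If $p(\theta)=0$, then $\neg\theta$ belongs to all of them.
\end{proof}

Write $S^\mu(A)$ for the set of ordinary complete types over $A$ in $\mu$
variables.

\begin{thm}\label{thm:counting}
If $T$ is NIP and $\Bb$ is $\kappa$-c.c., then for every set $A$, $S^x_\Bb(A)$
has at most as many conjugacy classes as $S^\mu(A)$. It has at most $|S^\mu(A)|$
image conjugacy classes.
\end{thm}

\begin{proof}
For each $p$ choose tuples as in Lemma \ref{lem:kernel}, and put
$t_p=\tp(\langle a_i\mid i<\mu\rangle/A)$, a type in $|x|\cdot\mu=\mu$ variables.
Suppose that $\pi*t_p=t_{p'}$ for an elementary permutation $\pi$ of $A$. For
every formula $\varphi(x,b)$ over $A$,
\[
p'(\varphi(x,b))>0
\iff \varphi(x_i,\pi^{-1}(b))\in t_p\text{ for some }i
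\iff(\pi*p)(\varphi(x,b))>0 .
\]
Thus $p'$ and $\pi*p$ have the same kernel, and so are image conjugate. Hence
$p\mapsto t_p$ sends non-conjugate types to non-conjugate types. Taking $\pi$ to
be the identity gives the second assertion.
\end{proof}

In particular the summand $2^\mu$ in \cite[Corollary 2.17]{KSS} does not arise.
The numerical form of that corollary follows by inserting Shelah's count of
ordinary types, which we quote in the form used there.

\begin{fact}[{\cite[Theorem 5.21]{Sh950}}]\label{fact:recounting}
Let $T$ be NIP and $\mu\ge|T|$. Suppose that the cardinals $\lambda,\varkappa$
and the ordinal $\alpha$ satisfy
$\lambda=\lambda^{<\lambda}=\aleph_\alpha=\varkappa+\alpha\ge\varkappa\ge
\beth_\omega+\mu^+$, and that $M$ is a saturated model of size $\lambda$. Then
$S^\mu(M)$ has at most $2^{<\varkappa}+|\alpha|^\mu$ conjugacy classes.
\end{fact}

\begin{cor}
If $\Bb$ is $\kappa$-c.c., then under the hypotheses of Fact
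\ref{fact:recounting}, $S^x_\Bb(M)$ has at most $2^{<\varkappa}+|\alpha|^\mu$
conjugacy classes.\qed
\end{cor}

\subsection{Smooth Boolean types}\label{sub:smooth}

We turn to the extension theorem. Below an atom, a Boolean type is an ordinary
type and can simply be realized. Proposition \ref{prop:main} takes care of the
rest of the algebra.

\begin{thm}\label{thm:smooth}
Suppose that $T$ is NIP and $\Bb$ is complete. Then every $p\in S^x_\Bb(A)$ has a
smooth extension over some model $N\supseteq A$. If $\Bb$ is $\kappa$-c.c., we
can take $|N|\le|A|+2^{<\kappa}+|T|+|x|$.
\end{thm}

\begin{proof}
Every algebra is $\kappa$-c.c.\ for some $\kappa$, so fix such a $\kappa$. Let
$\At$ be the set of atoms of $\Bb$; then $|\At|<\kappa$. For $\fa\in\At$, let
$a_\fa$ realize the complete type $\{\theta\in L_x(A)\mid\fa\le p(\theta)\}$. Add
these tuples to $A$ to form $A_0$. Extend $p$ to $r\in S^x_\Bb(A_0)$ by Fact
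\ref{fact:sikorski}, and form the mixture
\[
p_0=\sum_{\fa\in\At}\fa\cdot\tp(a_\fa/A_0)+\Bigl(-\sum\At\Bigr)\cdot r .
\]
It extends $p$ by the choice of the $a_\fa$. Apply Proposition \ref{prop:main} to
$p_0$, obtaining $q$ and the sets $W_\varphi$. By L\"owenheim--Skolem and Fact
\ref{fact:sikorski}, we may extend $q$ so that it is over a model $N$ with
$|N|\le|A|+\mu$; this preserves (1) and (2) of the proposition. We show that $q$
is smooth. Extensions exist by Fact \ref{fact:sikorski}, so only uniqueness is
at issue.

Suppose that $q_1\ne q_2$ extend $q$ to the same set. Exchanging them if
necessary, we find a formula $\varphi(x,b)$ with
\[
\fg=q_1(\varphi(x,b))-q_2(\varphi(x,b))>0 .
\]
No atom $\fa$ lies below $\fg$. Indeed, let $x'$ be the finite part of $x$
occurring in $\varphi$, and $a'$ the corresponding part of $a_\fa$. Then
$\fa\le p_0(x'=a')$, and $x'=a'$ implies either $\varphi(x,b)$ or its negation.
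So $q_1(\varphi(x,b))$ and $q_2(\varphi(x,b))$ agree below $\fa$.

Take $(\fd,\bc)\in W_\varphi$ for $\fg$ as in Proposition \ref{prop:main}(2). As
$\fe$ ranges over the cells of $\bc$, the elements $\fg\cdot\fe$ are nonzero and
pairwise disjoint, and none is an atom. Choose $0<\fh_\fe<\fg\cdot\fe$, and put
\[
\fh=\sum_\fe\fh_\fe,\qquad q'=\fh\cdot q_1+(-\fh)\cdot q_2 .
\]
The mixture $q'$ extends $q$, and $\fg\cdot q'(\varphi(x,b))=\fh$. Therefore, for
every cell $\fe$, the value $q'(\varphi(x,b))$ splits $\fg\cdot\fe$, and hence
also $\fd\cdot\fe\ge\fg\cdot\fe$. This contradicts the $(q,\varphi)$-maximality
of $\bc$ on $\fd$.
\end{proof}

\begin{rem}
The argument also gives $|N|\le|A|+|D|+|T|+|x|$ for any dense set
$D\subseteq\Bb^+$. Such a set contains all the atoms. In place of Proposition
\ref{prop:main}, apply Lemma \ref{lem:step} once for each formula and each
$\fd\in D$, and in the last paragraph of the proof replace $\fg$ by some
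$\fd\in D$ below it. For instance, if $\Bb$ is the Cohen algebra and $T$, $x$ and
$A$ are countable, then $N$ can be taken countable.
\end{rem}

\section{Relation to Keisler measures}\label{sec:measures}

A \emph{Keisler measure} over $A$ is a finitely additive probability measure on
$L_x(A)$, and smoothness is defined for measures as it is for types. In
\cite[Section 3]{KSS}, Keisler's extension theorem is deduced from Theorem
\ref{thm:smooth} by means of embeddings and automorphisms of homogeneous measure
algebras. These can be avoided by using the following refinement of Fact
\ref{fact:sikorski}.

\begin{fact}[{\cite[5.8 and 5.9]{Kop}}]\label{fact:interval}
Let $f$ be a homomorphism from a subalgebra $\mathcal{A}'$ of $\mathcal{A}$ into
a complete Boolean algebra, and let $\fa\in\mathcal{A}$. Each of
$\sum\{f(\fb)\mid\fb\in\mathcal{A}',\ \fb\le\fa\}$ and
$\prod\{f(\fb)\mid\fb\in\mathcal{A}',\ \fa\le\fb\}$ is the value at $\fa$ of some
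homomorphism on $\mathcal{A}$ extending $f$.
\end{fact}

\begin{cor}[Keisler \cite{Kei}]
If $T$ is NIP, each Keisler measure has a smooth extension.
\end{cor}

\begin{proof}
Regard the given measure over $A$ as a regular Borel measure $m$ on the Stone
space of $L_x(A)$. The algebra $\Bb$ of Borel sets modulo null sets is complete
and $\aleph_1$-c.c., and the quotient map restricts to a $\Bb$-type $p$ over $A$.
Let $q\in S^x_\Bb(N)$ be a smooth extension of $p$. Then $m\circ q$ extends the
given measure, and it extends to every larger set because $q$ does.

Let $\chi(x)$ be any formula with parameters. By Fact \ref{fact:interval} and
smoothness,
\[
\sum\{q(\theta)\mid\theta\in L_x(N),\ \theta\vdash\chi\}
=\prod\{q(\theta)\mid\theta\in L_x(N),\ \chi\vdash\theta\}.
\]
By Remark \ref{rem:basic}(1), each side is attained by a countable subfamily. We
may take the first to be increasing and the second decreasing. Countable
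additivity then gives
\[
\sup_{\theta\vdash\chi}m(q(\theta))=\inf_{\chi\vdash\theta}m(q(\theta)),
\]
and every extension of $m\circ q$ which is defined at $\chi$ must give it this
value.
\end{proof}

\begin{thebibliography}{KSS22}

\bibitem[AN12]{AN}
T.~M. Adams and A.~B. Nobel, \emph{Uniform approximation of Vapnik--Chervonenkis
classes}, Bernoulli \textbf{18} (2012), 1310--1319; arXiv:1010.4515.

\bibitem[Bla10]{Bla}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum},
Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem[KSS22]{KSS}
I.~Kaplan, O.~Segel and S.~Shelah, \emph{Boolean types in dependent theories},
J. Symb. Log. \textbf{87} (2022), no.~4, 1349--1373; arXiv:2008.03214.

\bibitem[Kei87]{Kei}
H.~J. Keisler, \emph{Measures and forking}, Ann. Pure Appl. Logic \textbf{34}
(1987), 119--169.

\bibitem[Kop89]{Kop}
S.~Koppelberg, \emph{Handbook of Boolean Algebras}, vol.~1 (J.~D. Monk and
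R.~Bonnet, eds.), North-Holland, 1989.

\bibitem[Sha74]{Sap}
B.~Shapirovskii, \emph{Canonical sets and character. Density and weight in
compact spaces}, Dokl. Akad. Nauk SSSR \textbf{218} (1974), 58--61.

\bibitem[She80]{Sh80}
S.~Shelah, \emph{Remarks on Boolean algebras}, Algebra Universalis \textbf{11}
(1980), 77--89.

\bibitem[She12]{Sh950}
S.~Shelah, \emph{Dependent dreams: recounting types}, arXiv:1202.5795.

\bibitem[Sim15]{Sim}
P.~Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic \textbf{44},
Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
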